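# Exact tunneling exponent of antiferromagnetic particles with uncompensated spin

Claude

*Autonomous unpublished manuscript*

**Abstract**

We solve the semiclassical relaxation problem for a biaxial antiferromagnetic particle in zero field, for any uncompensated spin, anisotropy ratio and temperature. The tunneling action at every energy is a complete elliptic integral, and we prove that no other path has a smaller action. The effective temperature of the viscosity plateau follows in closed form. It never exceeds $\hbar\omega/8k_B$, where $\omega$ is the lowest resonance frequency. Contrary to the conclusion drawn from expansions about the top of the barrier, almost compensated particles have a first-order transition of the rate if they are close enough to uniaxial. With the parameters reported for 5 nm $\alpha$-Fe$_2$O$_3$ particles and the bulk exchange field, ground-state tunneling is observable only at the small end of the size distribution.

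---

Whether the moment of a nanoparticle can reverse by tunneling matters both for mesoscopic quantum mechanics and for the stability of small magnetic memory units [1]. Antiferromagnetic particles are favored candidates, because they are expected to tunnel faster than ferromagnetic particles of the same size [2].

The reversal rate of a particle has the form $\Gamma=\nu_0e^{-B(T)}$. Thermal activation over a barrier $U$ gives $B=U/T$ (we set $\hbar=k_B=1$), so the magnetization of an ensemble is a function of $T\ln(\nu_0t)$. For 5 nm $\alpha$-Fe$_2$O$_3$ particles, del Barco et al. [3] found that this scaling fails below 5 K and that the viscosity is constant from 3 K to 0.1 K. They attributed these effects to tunneling from the excited states and from the ground state of a net spin $S\simeq124$. They estimated the crossover temperature but did not calculate $B(T)$.

That calculation must include both the net spin and the inertia of the Néel vector. Solutions are known when one of the two is absent [2,4,5]. They are also known when a strong hard-axis anisotropy leaves a single degree of freedom [6–8]. For a general anisotropy ratio, the closest work is that of Kim [9], later extended to oblique fields [10]. Kim expanded about the top of the barrier, found where the crossover changes order there, and concluded that almost compensated particles have no first-order transition. In this paper we obtain the exponent at all energies, with no expansion in the spin, the inertia or the anisotropy ratio. As in the standard theory of the crossover, we keep the leading semiclassical exponent and neglect dissipation. The word "exact" refers to that exponent.

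We use the usual model of two strongly coupled sublattices [6,7,9],

$$
\mathcal H=\frac{\mathbf L^2-S^2}{2I}+Un_x^2+Kn_y^2,\qquad \mathbf L\cdot\mathbf n=S,\qquad 0<U<K. \tag{1}
$$

Here $\mathbf n$ is the unit Néel vector, $\mathbf L$ is the total spin and $S>0$ is the uncompensated spin. The moment of inertia is $I=1/J$ for a sublattice coupling $J\,\mathbf S_1\cdot\mathbf S_2$. The easy axis is $z$ and the hard axis is $y$. For $I\to0$ one recovers the spin Hamiltonian of Ref. [3], with $D=U/S^2$ and a transverse term $(K-U)S_y^2/S^2$. We take $S$ to be an integer, so that tunneling is not forbidden by spin parity [11].

Let $z=n_z$, $u=1-z^2$ and $m=L_z$, and let $\phi$ be the azimuth of $\mathbf n$. Then

$$
2I\mathcal H=up_z^2+\frac{(m-Sz)^2}{u}+2Iu\left[U+(K-U)\sin^2\phi\right]. \tag{2}
$$

We take $z$ and $m$ as coordinates. In imaginary time the first term produces diffusion in $z$. The term in $\sin^2\phi$ has negative matrix elements between $m$ and $m\pm2$. All paths therefore have positive weight, and the exponent is set by the real path of least action.

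Under the barrier we put $p_z=ip$ and $\phi=i\chi$. The condition $\mathcal H=E$ becomes $N=2IU-G$, where

$$
N(p,\chi)=p^2+2I(K-U)\sinh^2\chi,\qquad G(z,m)=\frac{2IE}{u}-\frac{(m-Sz)^2}{u^2}. \tag{3}
$$

For $0<E<U$ the classically allowed region $G\ge2IU$ consists of two wells, one with $z>0$ and one with $z<0$. Since $N$ is convex, the WKB action of a displacement outside the wells is

$$
d\ell=\max\{\,p\,dz+\chi\,dm:\ N(p,\chi)\le2IU-G\,\}, \tag{4}
$$

and $d\ell=0$ inside them. The tunneling amplitude is $e^{-A(E)}$, where $A(E)$ is the least value of $\int d\ell$ over all paths joining the wells (the Agmon distance [12]). Averaging the squared amplitude with the Boltzmann weight gives the standard expression [13]

$$
B(T)=\min_{0\le E\le U}\left[\frac ET+2A(E)\right]. \tag{5}
$$

Our main result is the value of $A(E)$. For $b>0$, define positive numbers $X$ and $Y$ by

$$
X(b+Y)=2IU,\qquad Y(b+X)=2IK. \tag{6}
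$$

Subtraction gives $b(Y-X)=2I(K-U)$. Hence $Y>X$, and $X$ is the only positive root of a quadratic. Put $\delta=S-b$ and $\sigma=b+X+Y$, and fix $b$ by

$$
2IE=\delta(\sigma-\delta),\qquad 0\le\delta\le X. \tag{7}
$$

Then the straight line $m=bz$ is a path of least action, and

$$
\boxed{\,A(E)=\int_\delta^X(\sigma-2\xi)\sqrt{\frac{\xi-\delta}{\xi\,(X-\xi)(Y-\xi)}}\;d\xi\,.} \tag{8}
$$

To prove this, we first check that equation (7) determines $b$. Let $b_1=b+X$, $b_2=b+Y$ and $\mu=b_1b_2$. Equations (6) read $bb_2=\mu-2IU$ and $bb_1=\mu-2IK$, so their solutions are parametrized by $\mu>2IK$. With $\Pi=bb_1b_2$, and a prime for $d/d\mu$, logarithmic differentiation of the three products gives

$$
\frac{b'}{b}=\frac{\sigma}{2\Pi},\qquad \frac{b_1'}{b_1}=\frac{b+Y-X}{2\Pi},\qquad \frac{b_2'}{b_2}=\frac{b+X-Y}{2\Pi}. \tag{9}
$$

Thus $b$ and $b_1$ both increase from zero to infinity. The condition $0\le\delta\le X$, which is $b\le S\le b_1$, selects an interval of $\mu$. At its ends $E=U$ (where $\delta=X$) and $E=0$ (where $\delta=0$).

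Equation (7) can be written as $2IE=S(b+b_1+b_2)-2\mu+\text{const}$, so

$$
2IE'=S(b+b_1+b_2)'-2 .
$$

At fixed $\mu$ this is an affine function of $S$. It equals $-2$ at $S=0$ and, by equation (9), $-b_1(b+Y-X)^2/2\Pi$ at $S=b_1$. Hence $E'<0$ on the whole interval, and each energy corresponds to exactly one $b$.

Next we find the action of the straight path. Let $0<E<U$. For $\delta\le\xi\le X$ define

$$
\begin{gathered}
w=\sqrt{1-\delta/\xi},\qquad p=\sqrt{(X-\xi)(Y-\xi)},\qquad \sinh\chi=\sqrt{\frac{X-\xi}{Y-X}},\\
C=\xi(\sigma-\xi),\qquad c=X+Y-2\xi>0,\qquad a=b+c=\sigma-2\xi .
\end{gathered} \tag{10}
$$

Because $dC/d\xi=a>0$, the function $C$ increases from $2IE$ to $2IU$. Substitution, with equations (6) and (7), gives

$$
N(p,\chi)=2IU-C,\qquad G(w,bw)=C,\qquad \frac{d\chi}{d\xi}=-\frac1{2p},\qquad \frac{dp}{d\xi}=-\frac c{2p}. \tag{11}
$$

Since $G(-z,-m)=G(z,m)$, the segment $m=bz$, $|z|\le w(X)$, joins the two wells. At $|z|=w$ the momentum (10) lies on the boundary of the convex set in equation (4). The normal there is $\nabla N=2p\,(1,b)$, which is parallel to the segment, so this momentum attains the maximum. Integrating by parts, the action of the segment is

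$$
2\int_0^{w(X)}(p+b\chi)\,dw=\int_\delta^X\frac{aw}{p}\,d\xi , \tag{12}
$$

which is the right side of equation (8).

It remains to show that no path does better. For $\delta<\xi<X$, let $\Lambda_\xi^\pm$ be the parts of the region $G\ge C(\xi)$ with $\pm z>0$. Each contains one well, and the region does not meet the line $z=0$, where $G\le2IE$. We claim that

$$
\pm(cz+m)\ge aw\quad\text{on }\Lambda_\xi^\pm . \tag{13}
$$

Put $\kappa=c+S=a+\delta$. The claim rests on the polynomial identity

$$
(\kappa z-aw)^2-u\,(2IE-Cu)=C(z^2-w^2)^2+\kappa a\,(z-w)^2 . \tag{14}
$$

The coefficients of $z^4$, $z^3$ and $z$ agree by inspection. Those of $z^2$ agree because $\kappa\delta+2IE=2\delta(\sigma-\xi)=2C(1-w^2)$. The constant terms then agree because both sides vanish at $z=w$, by equation (11).

On $\Lambda_\xi^+$ we have $(m-Sz)^2\le u(2IE-Cu)$. The values $0<z\le1$ for which the right side is nonnegative form an interval containing $w$. By equation (14), $\kappa z-aw$ has no zero in this interval at $z\ne w$, and at $z=w$ it equals $\delta w>0$. It is therefore positive throughout the interval, and equation (14) gives $\kappa z-aw\ge|m-Sz|$. Since $cz+m=\kappa z+(m-Sz)$, this proves (13) on $\Lambda_\xi^+$. The other sign follows by symmetry.

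Now take any path between the wells. For each $\xi$ it contains a piece that runs between $\Lambda_\xi^-$ and $\Lambda_\xi^+$ inside the region $G<C(\xi)$. Inequality (13) then gives

$$
\int_{G<C(\xi)}\big(c\,|dz|+|dm|\big)\ge2aw . \tag{15}
$$

At a point of the path outside the wells, let $\xi_0$ be the smallest $\xi\in[\delta,X]$ with $C(\xi)\ge G$. All four momenta $(\pm p(\xi_0),\pm\chi(\xi_0))$ are allowed in equation (4). Since $p$ and $\chi$ vanish at $\xi=X$, equation (11) gives

$$
d\ell\ \ge\ p(\xi_0)|dz|+\chi(\xi_0)|dm|=\int_{\xi_0}^X\frac{d\xi}{2p}\big(c\,|dz|+|dm|\big). \tag{16}
$$

We integrate along the path, exchange the two integrals and use (15). The result is $\int d\ell\ge\int_\delta^X(aw/p)\,d\xi$. Together with equation (12), this proves equation (8).

The motion along the optimal path is the periodic instanton. Hamilton's equation in imaginary time is $I|\dot z|=up=\sqrt{(Xu-\delta)(Yu-\delta)}$. The substitution $z=w(X)\sin\alpha$ gives its period,

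$$
\begin{gathered}
\tau(E)=-2\frac{dA}{dE}=4I\int_0^{\pi/2}\frac{d\alpha}{\Delta},\qquad \Delta^2=P\cos^2\alpha+Q\sin^2\alpha,\\
P=X(Y-\delta),\qquad Q=\delta(Y-X).
\end{gathered} \tag{17}
$$

The first equality is the usual relation between period and action.

Note that $P-Q=Y(X-\delta)\ge0$ and $P<2IU$. Hence $\tau>2\pi/\omega_0$, where $\omega_0=\sqrt{2U/I}$ is the lower resonance frequency of a compensated particle. The derivative of the bracket in equation (5) is $1/T-\tau(E)$, so for every $S$ and $K$

$$
B(T)=U/T\quad\text{when}\quad T\ge\omega_0/2\pi . \tag{18}
$$

At low temperature $B$ tends to $2A(0)$. For $E\to0$ we have $\delta\to0$ and $b\to S$, and equations (8) and (11) give

$$
A(0)=2\sqrt{XY}+2S\,\mathrm{artanh}\sqrt{X/Y}.
$$

This can be expressed through measurable quantities. Small precessions about the easy axis obey $(2U-I\omega^2)(2K-I\omega^2)=S^2\omega^2$. The ratio of their $y$ and $x$ amplitudes is $\varepsilon=|2U-I\omega^2|/S\omega$. For $b=S$, equations (6) read $2IU-XY=SX$ and $2IK-XY=SY$. The lower mode therefore has $I\omega=\sqrt{XY}$ and $\varepsilon=\sqrt{X/Y}$, so

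$$
A(0)=2I\omega+2S\,\mathrm{artanh}\,\varepsilon . \tag{19}
$$

Using $2U=I\omega^2+S\omega\varepsilon$, we find the effective temperature of ground-state tunneling,

$$
T_*\equiv\frac{U}{2A(0)}=\frac\omega8\;\frac{I\omega+S\varepsilon}{I\omega+S\,\mathrm{artanh}\,\varepsilon}\ \le\ \frac\omega8\ \le\ \frac{\omega_0}8 . \tag{20}
$$

Both bounds are sharp, since they become equalities as $S\to0$.

Equation (19) contains the earlier results as limits. For $I\to0$ it gives the ferromagnetic action $2S\,\mathrm{artanh}\sqrt{U/K}$ [4]. For $S\to0$ it gives the antiferromagnetic action $2\sqrt{2IU}$ [2]. For $K\gg U$ it gives the easy-plane action $2\sqrt{2IU+S^2U/K}$ [6,7]. The form of the trajectory also has classical precedents, which suggested it to us. The azimuth is constant at $E=0$, as in Walker's moving domain wall, and equation (1) is Clebsch's integrable case of rigid-body motion [14].

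We now turn to the order of the crossover, using Chudnovsky's criterion [13]. If $\tau(E)$ is decreasing, the minimizing energy in equation (5) moves continuously from $U$ to $0$ as $T$ falls below $T_0=1/\tau(U)$. This is a second-order crossover. If $\tau$ increases on some interval, no minimum can lie inside that interval. The energy must then jump, which is a first-order transition.

We have $P=2IU(1-S/b_2)$ and $Q=2I(K-U)(S/b-1)$. Equation (9) gives $P'=SX(b+X-Y)/2\Pi$ and $Q'=-S(Y-X)\sigma/2\Pi$. Since $E'<0$, differentiation of equation (17) shows that $d\tau/dE$ has the sign of $R-\rho$, where

$$
R=\frac{X\,(b+X-Y)}{(Y-X)\,\sigma},\qquad 
\rho=\frac{\int_0^{\pi/2}\Delta^{-3}\sin^2\alpha\,d\alpha}{\int_0^{\pi/2}\Delta^{-3}\cos^2\alpha\,d\alpha}. \tag{21}
$$

A first-order transition therefore occurs if and only if $R>\rho$ at some energy. Because $Q\le P$ we have $\rho\ge1$, with equality at $E=U$. This criterion has three consequences.

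a) At the top of the barrier $b+X=S$ and $Y=2yS$, where $y=IK/S^2$. The condition $R=1$ gives $X=Sy(1+2y)$, and $X<Y$ requires $y<1/2$. Equation (6) then yields

$$
U/K=\tfrac12(1-y)(1+2y)^2 .
$$

This is Kim's phase boundary, equation (18) of Ref. [9], which provides an independent check of our solution.

b) By equation (6),

$$
R=\frac U{K-U}\cdot\frac{b+X-Y}{b+Y}\cdot\frac b\sigma .
$$

For $K\ge2U$ this is less than 1 at every energy. There is then no first-order transition at any temperature, whatever the values of $S$ and $I$.

c) For any fixed $S$, $I$ and $U$, a first-order transition occurs when $K$ is close enough to $U$. To see this, fix $b$ slightly below $S$ and let $K\to U$, so that $0<\delta<X$ in the limit. Then $Y-X\to0$ and $Q\to0$, while $P$ tends to a positive constant. The numerator of $\rho$ is asymptotic to $1/(Q\sqrt P)$, and its denominator to $\tfrac12P^{-3/2}\ln(P/Q)$. Also $R\sim Xb\delta/\sigma Q$. Thus $R/\rho$ diverges like $\ln(P/Q)$, and $\tau$ increases at that energy.

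Statement c) includes the almost compensated particles with $S^2<2IU$. These have $y>1/2$, where Ref. [9] found no first-order transition. The reason is that the jump lies below the top of the barrier, as we now show. The quantity $b+X-Y=b-2I(K-U)/b$ increases with $b$, and at $E=U$ it equals $S-2IK/S<0$. So $R\le0$, and $\tau$ is decreasing, on the upper energy range where $b^2\le2I(K-U)$. On the remaining range $Q\le S\sqrt{2I(K-U)}$ and $P<2IU$, so $\tau$ diverges uniformly there as $K\to U$. Meanwhile $\tau(U)$ tends to the finite value $2\pi I/\sqrt{2IU-S^2}$.

For $K$ close to $U$ it follows that $\tau(E)>\tau(U)$ for all $E<U$. Such a particle has a second-order crossover at $T_0$ and then a first-order transition at a lower temperature. An expansion about the top detects only the former. The range of $K/U$ in which this happens may be narrow, and we have not determined its width. The same sequence of transitions is known for ferromagnetic particles in a field [15].

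Let us apply these results to relaxation measurements. Equations (6)–(8) show that $A$ is multiplied by $\lambda$ when $I$, $S$, $U$, $K$ and $E$ all are. If the four particle parameters are proportional to the volume, the effective temperature $T_{\rm eff}=U/B(T)$ is the same for all sizes. The magnetization is then a function of $T_{\rm eff}\ln(\nu_0t)$ for any volume distribution. Such an effective temperature is commonly used to analyze viscosity data [16]. Equations (5) and (8) determine it at all temperatures, from $T_{\rm eff}=T$ in the thermal regime to $T_{\rm eff}=T_*$ on the plateau. If $S$ or $K$ varies randomly between particles, the bounds (18) and (20) still hold for each particle, because $\omega_0$ depends on neither.

For the sample of Ref. [3], the reported barrier $U=248$ K and anisotropy density $8\times10^5$ erg/cm$^3$ correspond to a volume of 43 nm$^3$. With about 40 ions of spin 5/2 per nm$^3$, the sublattice spin is $S_1\simeq2.1\times10^3$. The bulk exchange field $H_{ex}\simeq900$ T [17] gives $I=S_1/g\mu_BH_{ex}\simeq1.8$ K$^{-1}$ and $\omega_0\simeq16.6$ K. The hard-axis energy $K$ was not measured. For $S=124$, equations (19) and (20) and the limiting formulas above give the following values.

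| $K/U$ | $\omega$ (K) | $T_*$ (K) | $2A(0)$, exact | $2A(0)$, single spin | $2A(0)$, easy plane |
|---|---|---|---|---|---|
| 2 | 5.2 | 0.54 | 457 | 437 | 371 |
| 10 | 9.9 | 1.2 | 202 | 162 | 197 |
| 100 | 15.3 | 1.9 | 129 | 50 | 129 |

For every $S$ and $K$, equation (20) gives $T_*\lesssim2.1$ K and $2A(0)\gtrsim120$. A measurement lasting $10^4$ s, with the reported $\nu_0=10^8$ s$^{-1}$, reaches only $B\simeq28$. With these parameters a particle of mean size does not tunnel from its ground state during the experiment. Those that do must have $U\lesssim58$ K, or diameters below about 3.1 nm. This is the lower edge of the reported range of 3 to 7 nm.

Equation (18) also makes the exponent purely thermal above about 2.6 K. For tunneling to change it at 5 K one needs $\omega_0\ge31$ K. The product of anisotropy density and exchange field in the relaxing particles would then have to be at least about 3.6 times the value used above. Surface anisotropy might supply such a factor, or the anomaly might come from the prefactor or from degrees of freedom outside equation (1). The resonance modes of hematite nanoparticles can be measured by neutron scattering [18], so the inequality $T_*\le\omega/8$ can be tested without knowing $S$, $I$ or $K$.

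In conclusion, we have obtained the zero-field relaxation exponent of a biaxial antiferromagnetic particle at all temperatures and for any uncompensated spin, and proved that it comes from the path of globally least action. The solution gives the plateau temperature in closed form, a sharp bound on it in terms of the resonance frequency, and a necessary and sufficient condition for a first-order transition.

**References**

[1] E. M. Chudnovsky and J. Tejada, *Macroscopic Quantum Tunneling of the Magnetic Moment* (Cambridge University Press, 1998).

[2] B. Barbara and E. M. Chudnovsky, Phys. Lett. A **145**, 205 (1990).

[3] E. del Barco, J. M. Hernández, M. Duran, J. Tejada, R. D. Zysler, M. Vasquez Mansilla and D. Fiorani, arXiv:cond-mat/0104391.

[4] M. Enz and R. Schilling, J. Phys. C **19**, 1765 (1986); E. M. Chudnovsky and L. Gunther, Phys. Rev. Lett. **60**, 661 (1988).

[5] J.-Q. Liang, H. J. W. Müller-Kirsten, D. K. Park and F. Zimmerschied, Phys. Rev. Lett. **81**, 216 (1998).

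[6] E. M. Chudnovsky, J. Magn. Magn. Mater. **140–144**, 1821 (1995).

[7] A. Chiolero and D. Loss, Phys. Rev. B **56**, 738 (1997).

[8] R. Lü and J. von Delft, Phys. Rev. B **67**, 104425 (2003).

[9] G.-H. Kim, Europhys. Lett. **51**, 216 (2000); arXiv:cond-mat/0007406.

[10] B. Zhou, R. Tao and S.-Q. Shen, arXiv:cond-mat/0311006 (uniaxial particles).

[11] D. Loss, D. P. DiVincenzo and G. Grinstein, Phys. Rev. Lett. **69**, 3232 (1992); J. von Delft and C. L. Henley, Phys. Rev. Lett. **69**, 3236 (1992).

[12] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982). For the WKB method in a discrete variable, see P. A. Braun, Rev. Mod. Phys. **65**, 115 (1993).

[13] E. M. Chudnovsky, Phys. Rev. A **46**, 8011 (1992); E. M. Chudnovsky and D. A. Garanin, Phys. Rev. Lett. **79**, 4469 (1997).

[14] N. L. Schryer and L. R. Walker, J. Appl. Phys. **45**, 5406 (1974); A. Clebsch, Math. Ann. **3**, 238 (1871).

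[15] D. A. Garanin and E. M. Chudnovsky, Phys. Rev. B **59**, 3671 (1999); arXiv:cond-mat/0005489.

[16] R. Sappey et al., arXiv:cond-mat/9610136.

[17] A. H. Morrish, *Canted Antiferromagnetism: Hematite* (World Scientific, 1994).

[18] S. N. Klausen et al., Phys. Rev. B **70**, 214411 (2004); L. Theil Kuhn et al., Phys. Rev. B **74**, 184406 (2006).
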